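\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{sectsty}
\allsectionsfont{\mdseries \centering \scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{A Short Proof of Toroidalization for Locally Toroidal Morphisms to Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work with varieties over an algebraically closed field $k$ of characteristic zero. They need not be complete or quasi-projective. Points are closed points, and divisors and their inverse images are taken with the reduced structure.

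A divisor $D$ on a nonsingular variety $X$ has \emph{simple normal crossings} (is SNC) at $p$ if its local equation is a product of distinct members of a regular system of parameters of $\cO_{X,p}$. The empty divisor is allowed. Near $p$, such a pair $(X,D)$ has a toric chart: an \'etale map to a toric variety under which $D$ is the inverse image of the toric boundary.

\begin{definition}[\cite{KKMS}, \cite{AK}]\label{toroidal}
Let $f:X\to Y$ be a dominant morphism of nonsingular varieties, let $p\in X$, and let $E$ be a germ of SNC divisor at $f(p)$. We call $f$ \emph{toroidal at $p$ for $E$} if $D=f^{-1}(E)$ is SNC at $p$ and the germ of $f:(X,D)\to(Y,E)$ at $p$ is formally isomorphic to a toric morphism of toric charts. If $E$ is an SNC divisor on $Y$ and this holds at every $p$, then $f$ is \emph{toroidal with respect to $D$ and $E$}.
\end{definition}

The toroidalization problem \cite[Problem 6.2.1]{AKMW} asks whether blowups with nonsingular centers in the source and the target can make any dominant morphism toroidal. Cutkosky solved it when $\dim X=3$ (\cite{C1}, \cite{C2}), and Cutkosky and Kashcheyeva treated strongly prepared morphisms from $n$-folds to surfaces \cite{CK}. Cutkosky also raised the following patching question, recorded in \cite{H}.

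\begin{definition}\label{locally}
A dominant morphism $f:X\to Y$ of nonsingular varieties is \emph{locally toroidal} if there are finite open covers $\{U_i\}$ of $X$ and $\{V_i\}$ of $Y$, with $f(U_i)\subset V_i$, and SNC divisors $E_i\subset V_i$, such that each $f|_{U_i}:U_i\to V_i$ is toroidal with respect to $D_i=U_i\cap f^{-1}(E_i)$ and $E_i$, and is smooth outside $D_i$.
\end{definition}

\begin{question}\label{question}
Can a locally toroidal morphism be made toroidal, for one pair of global SNC divisors, by blowing up nonsingular subvarieties above $X$ and $Y$?
\end{question}

Hanumanthu \cite[Theorem 4.2]{H} showed that it can when $Y$ is a surface. Ahmadian \cite{A} extended this to quasi-projective varieties of all dimensions, using a classification of local forms together with general theorems on resolution and principalization. We give a short proof of Hanumanthu's theorem, which is Theorem \ref{main} below. The only resolution theorem it uses is embedded resolution of curves on a surface.

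\bigskip
\noindent{\bf Outline of the proof:}

As in \cite{H}, we resolve the union of the closures of the $E_i$ by blowing up points, and lift these blowups to $X$ one at a time. The work lies in lifting the blowup of one point $q$. In \cite{H} this is done by following eight local forms through blowups and running three principalization procedures, chart after chart.

We remove these cases by a temporary enlargement of the local divisors. Each of them can be completed to a \emph{cross}, that is, to two transversal branches through $q$ (Section 2). In the presence of a cross, $\fm_q\cO_X$ is locally generated by two monomials, and a single rule principalizes it: blow up a component of largest multiplicity of its nonprincipal scheme (Section 3). This rule does not mention the crosses. We may therefore choose them \emph{after} blowing up, separately for each point upstairs, so that the strict transforms of the added branches miss the image of that point. The added branches then leave no trace (Section 4).

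Several ingredients are borrowed. Lemma \ref{criterion} is the standard identification of toroidal with logarithmically smooth morphisms (\cite{K}, \cite[Lemma 1.5]{C1}, \cite{D}); we include a proof, which absorbs units into coordinates as in \cite{D}. A form of Lemma \ref{enlarge} occurs in the proof of \cite[Theorem 4.2]{H}. Principalization by codimension two centers chosen by a maximal invariant is the method of Goward \cite{G} and of \cite{H}, and our multiplicity agrees with the invariant $\omega$ that \cite{H} uses for one of its local forms. What we add is the late choice of crosses, and the reading of $\omega$ as a length, which makes it independent of all charts.

\section{Enlargements and Blowups}

From now on $f:X\to Y$ is a dominant morphism from a nonsingular $n$-fold to a nonsingular surface. Functions on $Y$ are identified with their pullbacks.

Let $D$ be SNC at $p$. We call $x_1,\dots,x_n\in\cO_{X,p}$ \emph{coordinates for $D$ at $p$} if the $x_i-x_i(p)$ are regular parameters and $x_1\cdots x_n=0$ defines $D$ near $p$. Some of the $x_i$ may be units. Coordinates always exist, since one can add $1$ to each regular parameter that does not define a component of $D$. \emph{Formal coordinates} are defined in the same way in $\hat\cO_{X,p}$.

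A toric variety has the form $\mathbb A^r\times\mathbb G_m^{n-r}$ near a nonsingular point. So the formal condition in Definition \ref{toroidal} says that, in some formal coordinates $x_i$ for $D$ at $p$ and $y_j$ for $E$ at $q=f(p)$,
\begin{equation}\label{monomial}
y_j=x_1^{a_{j1}}\cdots x_n^{a_{jn}}\quad(j=1,2),
\end{equation}
where $(a_{ji})$ is an integer matrix of rank $2$. The rank condition expresses dominance.

Let $L_p(D)$ be the fiber at $p$ of the vector bundle $\Omega^1_X(\log D)$. Any coordinates for $D$, formal or not, give a basis $dx_1/x_1,\dots,dx_n/x_n$ of this vector space. If $D=f^{-1}(E)$, each coordinate for $E$ pulls back to a unit times a monomial, so pullback of forms gives a linear map
\[
f^*:L_q(E)\longrightarrow L_p(D).
\]
Let $x_1,\dots,x_r$ be the coordinates that vanish at $p$. Their differentials $dx_i=x_i\cdot dx_i/x_i$ are zero in $L_p(D)$. This has the following consequence.
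\begin{itemize}
\item[$(*)$] If $g_1,\dots,g_t$ are units at $p$ whose differentials are independent in $L_p(D)$, then $dx_1,\dots,dx_r,dg_1,\dots,dg_t$ are independent in the cotangent space at $p$. Hence $x_1,\dots,x_r,g_1,\dots,g_t$ extend to coordinates for $D$.
\end{itemize}

\begin{lemma}\label{criterion}
Suppose that $E$ is SNC at $q=f(p)$ and $D=f^{-1}(E)$ is SNC at $p$. Then $f$ is toroidal at $p$ for $E$ if and only if $f^*:L_q(E)\to L_p(D)$ is injective.
\end{lemma}

\begin{proof}
If \eqref{monomial} holds, then $f^*$ has matrix $(a_{ji})$, which has rank $2$ over $k$ because the characteristic is zero.

Conversely, suppose that $f^*$ is injective. Coordinates $y_1,y_2$ for $E$ generate a multiplicative group $\Lambda\cong\mathbb Z^2$, and every element of $\Lambda$ is a unit at $p$ times a Laurent monomial in $x_1,\dots,x_r$. The kernel of the exponent map $\Lambda\to\mathbb Z^r$ is a direct summand. So $\Lambda$ has a basis $z_1,z_2$ such that, for some $s\in\{0,1,2\}$,
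\[
z_j=\epsilon_j\,x_1^{b_{j1}}\cdots x_r^{b_{jr}}\quad(j\le s),
\]
with units $\epsilon_j$ and independent vectors $b_j\in\mathbb Z^r$, while the $z_j$ with $j>s$ are units at $p$. The forms $dz_1/z_1,dz_2/z_2$ are a basis of $L_q(E)$, so they are independent in $L_p(D)$. By $(*)$, we can take the $z_j$ with $j>s$ to be among the coordinates $x_{r+1},\dots,x_n$.

The group $\hat\cO_{X,p}^{\times}$ is divisible, so $b_j\mapsto\epsilon_j$ extends to a homomorphism $\mathbb Z^r\to\hat\cO_{X,p}^{\times}$. Multiplying $x_1,\dots,x_r$ by its values on the standard basis removes the $\epsilon_j$. Now $z_1,z_2$ are Laurent monomials with independent exponent vectors, and hence so are $y_1,y_2$.
\end{proof}

\begin{lemma}\label{enlarge}
Let $E\subset E'$ be germs of SNC divisors at $q=f(p)$. If $f$ is toroidal at $p$ for $E$, then it is toroidal at $p$ for $E'$.
\end{lemma}

\begin{proof}
It is enough to add one branch $v=0$. Choose $u$ so that $u,v$ are coordinates for $E'$. Then $u,1+v$ are coordinates for $E$, so $du/u$ and $dv$ are independent in $L_p(D)$, where $D=f^{-1}(E)$. By $(*)$, there are coordinates $x_1,\dots,x_{n-1},1+v$ for $D$. Then $D'=f^{-1}(E')$ is SNC at $p$, with coordinates $x_1,\dots,x_{n-1},v$. Write
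\[
\frac{du}{u}=\sum_{i<n}h_i\frac{dx_i}{x_i}+h\,dv
=\sum_{i<n}h_i\frac{dx_i}{x_i}+hv\,\frac{dv}{v},
\qquad h_i,h\in\cO_{X,p}.
\]
Since $du/u$ and $dv$ are independent in $L_p(D)$, some $h_i(p)$ is nonzero. Thus $du/u$ and $dv/v$ are independent in $L_p(D')$, and Lemma \ref{criterion} applies.
\end{proof}

The next lemma will be applied to $Y$ as well as to $X$.

\begin{lemma}\label{blowup}
Let $D$ be SNC at $p$, and let $\sigma:X'\to X$ be the blowup of a nonsingular subvariety which, near $p$, is the intersection of two components of $D$. Then $D'=\sigma^{-1}(D)$ is SNC at every $p'\in\sigma^{-1}(p)$, and $\sigma^*:L_p(D)\to L_{p'}(D')$ is an isomorphism.
\end{lemma}

\begin{proof}
Take coordinates for $D$ in which the center is $x_1=x_2=0$. After possibly exchanging $x_1$ and $x_2$, the functions $x_1,x_2/x_1,x_3,\dots,x_n$ are coordinates for $D'$ at $p'$. Their logarithmic differentials are obtained from the $dx_i/x_i$ by an invertible integer matrix.
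\end{proof}

\section{Principalization}

Fix $q\in Y$, with ideal sheaf $\fm_q$. A \emph{cross} is a germ $uv=0$, where $u,v$ are regular parameters at $q$. In this section we assume:
\begin{itemize}
\item[(C)] at each $p\in f^{-1}(q)$, the morphism $f$ is toroidal for some cross, which may depend on $p$.
\end{itemize}

Dividing by the greatest common divisor of local generators, write $\fm_q\cO_X=\cO_X(-F)\cdot\cJ$, where $F$ is an effective Cartier divisor and $\cJ$ defines a subscheme $W$ of codimension at least $2$. Then $W$ lies over $q$, and it is empty exactly when $\fm_q\cO_X$ is invertible. The \emph{multiplicity} $\ell(Z)$ of an irreducible component $Z$ of $W$ is the length of $\cO_W$ at the generic point of $Z$. Neither $W$ nor $\ell$ depends on a choice of crosses.

\begin{lemma}\label{components}
Let $f$ be toroidal at $p\in f^{-1}(q)$ for the cross $C=\{uv=0\}$. Let $H_1,\dots,H_r$ be the components of $f^{-1}(C)$ through $p$, and put $c_i=\ord_{H_i}(u/v)$. Near $p$, the irreducible components of $W$ are the intersections $H_i\cap H_j$ with $c_ic_j<0$, and
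\[
\ell(H_i\cap H_j)=-c_ic_j.
\]
In particular, every irreducible component of $W$ is nonsingular of codimension $2$.
\end{lemma}

\begin{proof}
Let $x_i\in\cO_{X,p}$ be an equation of $H_i$. Both $u$ and $v$ are units times monomials in the $x_i$, so
\[
\cJ_p=\Bigl(\,\prod_{c_i>0}x_i^{c_i},\ \prod_{c_j<0}x_j^{-c_j}\Bigr).
\]
The minimal primes of this ideal are the $(x_i,x_j)$ with $c_i>0>c_j$. After localization at such a prime it becomes $(x_i^{c_i},x_j^{-c_j})$, of colength $-c_ic_j$. The last assertion follows because, by (C), this description is available at every point of $W$.
\end{proof}

\begin{theorem}\label{principalization}
Assume {\rm(C)}. There is a sequence $\pi_1:X_1\to X$ of blowups of nonsingular codimension $2$ subvarieties lying over $q$ such that:
\begin{itemize}
\item[\rm(a)] $\fm_q\cO_{X_1}$ is invertible;
\item[\rm(b)] if $p_1\in X_1$ lies over $q$, then $f\circ\pi_1$ is toroidal at $p_1$ for \emph{every} cross for which $f$ is toroidal at $\pi_1(p_1)$.
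\end{itemize}
\end{theorem}

\begin{proof}
If $W$ is not empty, let $\sigma:X'\to X$ be the blowup of a component $Z$ of largest multiplicity, taken with its reduced structure. Let $G$ be the exceptional divisor. If $f$ is toroidal at $p\in Z$ for a cross $C$, then by Lemma \ref{components}, $Z$ is near $p$ the intersection of two components of $f^{-1}(C)$. Lemmas \ref{criterion} and \ref{blowup} now show that $\sigma$ has property (b). In particular $f\circ\sigma$ satisfies (C), and we can repeat the construction. It remains to see that the process stops.

Let $W'$ be the scheme attached to $f\circ\sigma$. Its components not contained in $G$ correspond to the components of $W$ other than $Z$, with the same multiplicities. We claim that every component $Z'\subset G$ has $\ell(Z')<\ell(Z)$.

Choose $p'\in Z'$ and a cross $C$ for which $f$ is toroidal at $p=\sigma(p')$. In the notation of Lemma \ref{components}, let $Z=H_1\cap H_2$ near $p$, so that $c_1c_2<0$. The components of $(f\circ\sigma)^{-1}(C)$ through $p'$ are $G$ and the strict transforms of some of the $H_i$. The orders of $u/v$ along them are $c_1+c_2$ and $c_i$, respectively. By Lemma \ref{components}, $Z'$ is near $p'$ the intersection of two of these components, and one of the two is $G$ because $Z'\subset G$. So for some $i$,
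\[
0<\ell(Z')=-c_i(c_1+c_2)=(-c_ic_1)+(-c_ic_2).
\]
One summand is negative and the other is positive. The positive one is the multiplicity of a component $H_i\cap H_1$ or $H_i\cap H_2$ of $W$, so it is at most $\ell(Z)$. This proves the claim.

Thus each blowup lowers the largest multiplicity, or keeps it and lowers the number of components attaining it. After finitely many steps $W$ is empty.
\end{proof}

\section{Toroidalization}

Let $B\subset Y$ be a reduced curve, possibly singular, reducible or empty. We say that $B$ \emph{controls} $f$ if, for each $p\in X$, there is a germ of SNC divisor $E\subset B$ at $f(p)$ for which $f$ is toroidal at $p$.

\begin{theorem}\label{lift}
Suppose that $B$ controls $f$, and let $\pi:Y_1\to Y$ be the blowup of a point $q\in B$. Then there are a sequence $\pi_1:X_1\to X$ of blowups of nonsingular codimension $2$ subvarieties and a dominant morphism $f_1:X_1\to Y_1$ such that $\pi\circ f_1=f\circ\pi_1$ and $\pi^{-1}(B)$ controls $f_1$.
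\end{theorem}

\begin{proof}
Every germ of SNC divisor at $q$ is contained in a cross, so (C) holds by Lemma \ref{enlarge}. Take $\pi_1$ as in Theorem \ref{principalization}. By (a) and the universal property of blowing up, $f\circ\pi_1$ lifts to a morphism $f_1:X_1\to Y_1$, which is dominant.

Let $p_1\in X_1$, and put $p=\pi_1(p_1)$ and $q_1=f_1(p_1)$. If $f(p)\ne q$, then $\pi_1$ and $\pi$ are isomorphisms near $p_1$ and $q_1$, and there is nothing to check. Otherwise $q_1$ is a tangent direction at $q$. Let $E\subset B$ be a germ for which $f$ is toroidal at $p$. Complete $E$ to a cross $C$ by adding at most two branches, \emph{neither of which has tangent direction $q_1$}. The strict transforms of the added branches miss $q_1$, and the exceptional curve lies in $\pi^{-1}(B)$. Hence the germ $C_1$ of $\pi^{-1}(C)$ at $q_1$ is contained in $\pi^{-1}(B)$.

We show that $f_1$ is toroidal at $p_1$ for $C_1$. By Lemma \ref{enlarge} and Theorem \ref{principalization}(b), the morphism $\pi\circ f_1=f\circ\pi_1$ is toroidal at $p_1$ for $C$. So $D=f_1^{-1}(C_1)$ is SNC at $p_1$. By Lemma \ref{blowup}, $C_1$ is SNC and the first map in
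\[
L_q(C)\xrightarrow{\ \pi^*\ }L_{q_1}(C_1)\xrightarrow{\ f_1^*\ }L_{p_1}(D)
\]
is an isomorphism. The composite is injective, so $f_1^*$ is injective, and Lemma \ref{criterion} applies.
\end{proof}

We can now answer Question \ref{question} for surfaces. Write $\Sing(f)$ for the set of points where $f$ is not smooth.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a locally toroidal morphism from a nonsingular variety of any dimension to a nonsingular surface. There is a commutative diagram
\[
\xymatrix@R=2.5pc@C=3pc{
X_1\ar[r]^{f_1}\ar[d]_{\pi_1}&Y_1\ar[d]^{\pi}\\
X\ar[r]^{f}&Y}
\]
in which $\pi$ and $\pi_1$ are sequences of blowups of nonsingular subvarieties, and there are SNC divisors $E$ on $Y_1$ and $D=f_1^{-1}(E)$ on $X_1$, such that $\Sing(f_1)\subset D$ and $f_1$ is toroidal with respect to $D$ and $E$.
\end{theorem}

\begin{proof}
Let $B$ be the union of the closures in $Y$ of the divisors $E_i$ of Definition \ref{locally}. Then $B$ controls $f$. By embedded resolution of curves on a nonsingular surface (\cite{S}; see also \cite[Theorem V.3.9]{Ha}), there is a finite sequence $\pi:Y_1\to Y$ of blowups of points, each lying on the total transform of $B$, such that $E=\pi^{-1}(B)$ is SNC. Applying Theorem \ref{lift} to these blowups in turn gives the diagram, with $f_1$ controlled by $E$.

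Since $E$ is SNC, Lemma \ref{enlarge} shows that $f_1$ is toroidal for $E$ at every point of $X_1$. In particular $D=f_1^{-1}(E)$ is SNC. At a point outside $D$, the injective map of Lemma \ref{criterion} is the ordinary map of cotangent spaces, so $f_1$ is smooth there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000), 241--273.

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem{A} R. Ahmadian, \emph{Toroidalization of locally toroidal morphisms}, arXiv:2012.04499.

\bibitem{C1} S. D. Cutkosky, \emph{Monomialization of Morphisms from 3-folds to Surfaces}, Lecture Notes in Math. 1786, Springer, 2002.

\bibitem{C2} S. D. Cutkosky, \emph{Toroidalization of dominant morphisms of 3-folds}, Mem. Amer. Math. Soc. 190 (2007), no. 890.

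\bibitem{CK} S. D. Cutkosky and O. Kashcheyeva, \emph{Monomialization of strongly prepared morphisms from nonsingular $n$-folds to surfaces}, J. Algebra 275 (2004), 275--320.

\bibitem{D} J. Denef, \emph{Some remarks on toroidal morphisms}, arXiv:1303.4999.

\bibitem{G} R. A. Goward, Jr., \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem{H} K. Hanumanthu, \emph{Toroidalization of locally toroidal morphisms from $N$-folds to surfaces}, arXiv:0803.4210.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{K} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

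\bibitem{S} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Resolution of Surfaces'', section ``Embedded resolution''.

\end{thebibliography}

\end{document}
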